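\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}

\title{An elementary proof of dimension reduction for incompressible subsets of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x_1,\ldots,x_n\in L_p(\mu)$ satisfy $\|\max_i|x_i|\|_{L_p(\mu)}\leq K$ and let $\e>0$. A theorem of Eskenazis provides $n$ points in $\ell_p^d$, with $d=O((2K)^{2p}\e^{-2}\log n)$, which reproduce all the numbers $\|x_i-x_j\|_{L_p(\mu)}^p$ up to an additive error $\e$. We give a half-page deterministic proof, which is at the same time a greedy algorithm. It is a multiplicative weights argument and uses two facts: a function of mean zero is nonpositive somewhere, and $\log(1+u)\geq u-u^2$ for $u\geq-\frac12$. For subsets of the unit ball, the same argument lowers the dependence on $K$ from $K^{2p}$ to $K^p$.
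\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dimension reduction in $\ell_p$}
As usual, $\ell_p^d$ stands for $\mathbb{R}^d$ with $\|a\|_{\ell_p^d}^p=\sum_{s=1}^d|a_s|^p$, and logarithms are natural. Johnson and Lindenstrauss \cite{JL84} showed that the distances between $n$ points of a Hilbert space can be realized, up to a factor $1+\e$, in $\ell_2^d$ with $d=O(\e^{-2}\log n)$. Other exponents behave differently. For $p=1$, bounded distortion can force $d$ to be a power of $n$, by work of Brinkman and Charikar \cite{BC05}. For $1<p<\infty$, a recent preprint of OpenAI \cite{Ope26} obtains $d=n^{o(1)}$, while Naor and Ren \cite{NR26} rule out $d=O(\log n)$ when $p>2$.

\subsection{Incompressible sets}
Following Eskenazis \cite{Esk24}, we call a family $\{x_i\}_{i=1}^n$ in $L_p(\mu)$ \emph{$K$-incompressible} if
\[
\big\|\max_{i\in\{1,\ldots,n\}}|x_i|\big\|_{L_p(\mu)}\leq K.
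\]
He discovered that for such families logarithmic dimension suffices whatever the exponent, provided that the error is measured additively. Our purpose is to give a simpler proof of his theorem, in the following form.

\begin{theorem}[Dimension reduction for incompressible sets]\label{thm:main}
Let $p,K,\e\in(0,\infty)$ and $n\in\N$, let $(\Omega,\mu)$ be a measure space, and suppose that $\{x_i\}_{i=1}^n\subseteq L_p(\mu)$ is $K$-incompressible. Then one can find an integer $d\leq\frac{10(2K)^{2p}\log n}{\e^2}$ and $y_1,\ldots,y_n\in\ell_p^d$ with
\begin{equation}\label{eq:main}
\forall\ i,j\in\{1,\ldots,n\},\qquad
\Big|\,\|y_i-y_j\|_{\ell_p^d}^p-\|x_i-x_j\|_{L_p(\mu)}^p\Big|\leq\e.
\end{equation}
\end{theorem}

This contains \cite[Theorem~2]{Esk24}, where $p\geq1$, $\e<1$, $\mu$ is a probability measure and the constant is $32e^2$ in place of $10$. In both statements the bound on $d$ can be less than $1$, for instance when $n=1$. One then reads $\ell_p^0=\{0\}$; in these cases the zero vectors satisfy \eqref{eq:main} in any dimension. The two supplements proved in \cite{Esk24}, that the $y_i$ are linear images of the $x_i$ and that a greedy algorithm finds them, can be read off from our proof (Remark~\ref{rem:linear} and Corollary~\ref{cor:alg}).

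\subsection{Method of proof}
The argument of \cite{Esk24} reduces the problem to bounded simple functions and, following Ball \cite{Bal90}, views their distance matrix as a convex combination in $\ell_\infty^{\binom n2}$. Maurey's empirical method \cite{Pis81} then shortens this combination. That step rests on symmetrization and on the type~2 constant of $\ell_q$ for $q\asymp\log n$. The algorithm requires in addition Ivanov's approximate Carath\'eodory theorem for uniformly smooth spaces \cite{Iva21}; see also \cite[Theorem~6.1]{Iva26} for a related result on bounded functions.

A shorter route can be assembled from the literature. After a change of density, one can replace the type estimate by Hoeffding's inequality \cite{Hoe63}, as in the sparse approximation lemma of Alth\"ofer \cite{Alt94} and Lipton and Young \cite{LY94}. This is how coordinates are sampled in \cite{Ope26}, and the sharp form of Hoeffding's inequality gives a smaller numerical constant than ours. Written out in full, that route needs independent samples, an estimate for the moment generating function of a bounded variable, Markov's inequality and a union bound. The outcome must then still be derandomized to yield the greedy algorithm.

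The proof below has none of these steps. To each of the $n(n-1)$ one-sided inequalities in \eqref{eq:main} we attach a product which has one factor for each coordinate, and the factor is \emph{affine} in the error made by that coordinate. The errors have mean zero, so the change in the sum of the products has mean exactly zero, and there is no moment to estimate. Hence some next coordinate does not increase the sum. Every product therefore stays below $n^2$, and taking logarithms gives \eqref{eq:main}.

The devices involved are known, and our contribution is to observe that they suffice. Greedy control of a sum of products is the multiplicative weights method (see the survey \cite{AHK12}). The closest version is that of Young \cite{You95}, who derived it by derandomizing Hoeffding's bound and used it to find sparse strategies in matrix games. The treatment of signed errors through $\log(1+u)\geq u-u^2$ is taken from the analysis of the \texttt{prod} forecaster by Cesa-Bianchi, Mansour and Stoltz \cite[Lemmas~1 and~2]{CMS07}. From \cite{Esk24} we keep the form of the coordinates, which are values of the $x_i$ divided by $\max_i|x_i|$. This division is what remains of Maurey's change of density \cite{Mau74}.

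\subsection{The dependence on $K$}
A $K$-incompressible family has diameter at most $2K$. When the diameter is much smaller, the same construction with different parameters gives a better bound.

\begin{theorem}[Dimension reduction in terms of the diameter]\label{thm:diam}
In the setting of Theorem~\ref{thm:main}, put $\Delta=\max_{i,j}\|x_i-x_j\|_{L_p(\mu)}$. Then \eqref{eq:main} can be achieved with $d\leq\frac{27(2K\Delta)^p\log n}{\e^2}$ and $y_i=Tx_i$, where $T:\mathrm{span}\{x_1,\ldots,x_n\}\to\ell_p^d$ is linear.
\end{theorem}

For subsets of the unit ball, the dimension is thus $O_p(K^p\e^{-2}\log n)$. If $p\in[1,\infty)\setminus\{2\}$, no smaller power of $K$ is possible for linear maps (Remark~\ref{rem:sharp}).

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We shall use the inequality
\begin{equation}\label{eq:log}
\forall\ u\geq-\tfrac12,\qquad u-u^2\leq\log(1+u).
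\end{equation}
It holds because $\log(1+u)-u+u^2$ vanishes at $0$ and its derivative $\frac{u(1+2u)}{1+u}$ has the sign of $u$ on $(-\frac12,\infty)$.

\subsection{Greedy choice of coordinates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix real-valued representatives of the $x_i$ and let $M=\max_i|x_i|$. Decreasing $K$, we may assume that $K=\|M\|_{L_p(\mu)}$. Write $R=(2K)^p$ and $D_{ij}=\|x_i-x_j\|_{L_p(\mu)}^p$. Since $|x_i-x_j|\leq2M$, we have $D_{ij}\in[0,R]$. If $n=1$ or $R\leq\e$, take all $y_i=0$. Otherwise set
\[
\delta\eqdef\frac{\e}{2R}<\frac12
\qquad\text{and}\qquad
d\eqdef\Big\lceil\frac{2\log n}{\delta^2}\Big\rceil\leq\frac{8R^2\log n}{\e^2}+1\leq\frac{10R^2\log n}{\e^2}.
\]
Remove from $\Omega$ the set $\{M=0\}$, on which every $x_i$ vanishes, and put $z_i=Kx_i/M$. Let $g_1,\ldots,g_N$, where $N=n(n-1)$, be a list of the functions
\[
\pm\frac{|z_i-z_j|^p-D_{ij}}{R},\qquad 1\leq i<j\leq n.
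\]
As $|z_i|\leq K$, both terms in the numerator lie in $[0,R]$, so $|g_k|\leq1$. Moreover,
\begin{equation}\label{eq:mean}
\int_\Omega g_kM^p\diff\mu=\pm\frac1R\int_\Omega\big(K^p|x_i-x_j|^p-D_{ij}M^p\big)\diff\mu=0.
\end{equation}

We choose $\omega_1,\ldots,\omega_d\in\Omega$ one at a time so that
\[
\Phi_t\eqdef\sum_{k=1}^N\prod_{s=1}^t\big(1+\delta g_k(\omega_s)\big)
\]
never increases. This is possible because $\Phi_t-\Phi_{t-1}$, as a function of $\omega_t$, is a linear combination of $g_1,\ldots,g_N$, so by \eqref{eq:mean} it cannot be positive everywhere. Thus $\Phi_d\leq\Phi_0=N\leq n^2$. The summands of $\Phi_d$ are positive, so each is at most $n^2$. Take logarithms, apply \eqref{eq:log} and divide by $\delta d$ to get
\begin{equation}\label{eq:key}
\forall\ k\in\{1,\ldots,N\},\qquad
\frac1d\sum_{s=1}^dg_k(\omega_s)\leq\frac{\delta}{d}\sum_{s=1}^dg_k(\omega_s)^2+\frac{2\log n}{\delta d}.
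\end{equation}
Let $y_i=d^{-1/p}\big(z_i(\omega_1),\ldots,z_i(\omega_d)\big)$. The left-hand sides of \eqref{eq:key} are then exactly the numbers $\pm\big(\|y_i-y_j\|_{\ell_p^d}^p-D_{ij}\big)/R$, and the right-hand sides are at most $2\delta=\e/R$. This is \eqref{eq:main}.
\end{proof}

\subsection{Linearity and running time}
Both supplements are immediate from the construction.

\begin{remark}\label{rem:linear}
Choose representatives for a basis of $\mathrm{span}\{x_1,\ldots,x_n\}$ and extend this choice linearly, so that point evaluations are linear on the span. If the proof is run with these representatives, then $y_i=Tx_i$ for the linear operator
\[
Tx\eqdef\frac{K}{d^{1/p}}\Big(\frac{x(\omega_1)}{M(\omega_1)},\ldots,\frac{x(\omega_d)}{M(\omega_d)}\Big).
\]
In the trivial cases one takes $T=0$.
\end{remark}

\begin{corollary}\label{cor:alg}
The points $y_1,\ldots,y_n$ of Theorem~\ref{thm:main} are produced by a deterministic greedy algorithm. If the $x_i$ are simple functions, given by their values on a common partition into $m$ sets of known measure, it takes $O(mn^2(d+1))$ operations on real numbers (counting a power or a logarithm as one operation).
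\end{corollary}

\begin{proof}
Start with weights $w_1=\cdots=w_N=1$. In round $t$, pick a point $\omega_t$ at which $\sum_kw_kg_k\leq0$, output the coordinates $y_i(t)=d^{-1/p}z_i(\omega_t)$, and multiply each $w_k$ by $1+\delta g_k(\omega_t)$. This is the construction above, since $\Phi_t-\Phi_{t-1}=\delta\sum_kw_kg_k(\omega_t)$ with the weights taken before the update. For simple functions, tabulating the $g_k$ costs $O(mn^2)$ operations, and so does each round.
\end{proof}

\section{Proof of Theorem \ref{thm:diam}}

So far we have bounded $g_k^2$ by $1$ in \eqref{eq:key}. Estimating it more carefully gives the usual gain of a second-order bound, as in \cite{CMS07}.

\begin{proof}[Proof of Theorem \ref{thm:diam}]
If $n=1$ or $\Delta^p\leq\e$, take $T=0$. Otherwise, in the notation of Section~\ref{sec:main}, we have $\e<\Delta^p\leq R$. The derivation of \eqref{eq:key} and Remark~\ref{rem:linear} are valid for every $\delta\in(0,\frac12]$ and every $d\geq1$. We now take
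\[
\delta=\frac{\e}{5\Delta^p}<\frac15
\qquad\text{and}\qquad
d=\Big\lceil\frac{25R\Delta^p\log n}{\e^2}\Big\rceil\leq\frac{27R\Delta^p\log n}{\e^2}.
\]
Fix $i<j$ and write $A=\|y_i-y_j\|_{\ell_p^d}^p$ and $D=D_{ij}$. Since $(a-b)^2\leq R(a+b)$ for $a,b\in[0,R]$, the two functions $g_k$ belonging to this pair satisfy $\frac1d\sum_sg_k(\omega_s)^2\leq(A+D)/R$. Insert this in \eqref{eq:key}, multiply by $R$ and use $A+D\leq|A-D|+2\Delta^p$. The result is
\[
|A-D|\leq\delta(A+D)+\frac{2R\log n}{\delta d}\leq\frac{|A-D|}{5}+\frac{2\e}{5}+\frac{2\e}{5},
\]
whence $|A-D|\leq\e$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $p\in[1,\infty)\setminus\{2\}$ and $\e\in(0,1)$. By \cite[Theorem~6]{Esk24}, which builds on an example of Lee, Mendel and Naor \cite{LMN05}, for arbitrarily large $n$ the unit ball of $\ell_p$ contains $n$ points for which any linear map satisfying \eqref{eq:main} needs
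\[
d\geq\Big(\frac{1-\e}{1+\e}\Big)^{\frac{2}{|p-2|}}\cdot\frac{n-1}{2}.
\]
Any $n$ points of the unit ball are $n^{1/p}$-incompressible, because $\max_i|x_i|^p\leq\sum_i|x_i|^p$. Hence no bound of the form $d\leq C(p,\e)K^q\log n$ with $q<p$ can hold for linear maps on subsets of the unit ball.
\end{remark}

\end{document}
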